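# From Conversion to Judgemental Equality: Relating the Two Presentations of Cumulative Type Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a cumulative type system has the same typing judgements whether it is presented with untyped β-conversion or with a typed equality judgement. This was known for pure type systems by a theorem of Siles and Herbelin, and was conjectured in the presence of cumulativity. We assume neither normalisation, nor functionality, nor the existence of principal types. The proof is syntactic, and it extends to covariant dependent sums and to inductive families with recursive definitions.

## 1 Introduction

A dependent type theory has to say when two types are equal. One way is to use β-conversion on raw terms. This is the choice of pure type systems (PTSs), and of the specification against which a type checker for Rocq has been verified [15]. The other way is to use a judgement Γ ⊢ t = u : T, in whose derivations every term is typed. Models usually need the second presentation, because raw conversion is not directly sound for them [12, 10].

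To transfer results between the two, one must show that every conversion between typed terms can be typed. The natural proof is circular. Typing a β-step requires the injectivity of Π for the typed equality, and deducing this injectivity from confluence requires that β-steps can be typed.

For PTSs the circle has been broken. Rocq, however, also has *cumulativity*: a universe may be included in another, and these inclusions extend to the codomains of products. The corresponding generalisation of PTSs is given by the *cumulative type systems* (CTSs), which go back to Barras [2]. As in [11, 18] and in Rocq, we take products to be invariant in their domain. We prove the following statement, in which ⊢_C uses raw β-conversion ≡ and ⊢_E uses the equality judgement.

**Main theorem.** *In every cumulative type system:*

1. *Γ ⊢_C t : T if and only if Γ ⊢_E t : T;*
2. *Γ ⊢_E t = u : T if and only if Γ ⊢_C t : T, Γ ⊢_C u : T and t ≡ u.*

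**Related work.** Geuvers and Werner [6] discussed the relation between the two presentations. Adams [1] proved their equivalence for functional PTSs, and Siles and Herbelin [14] proved it for all PTSs. Both proofs annotate an application with the codomain of the function, and establish the confluence of a typed reduction. They depend on a form of uniqueness of types that subtyping destroys, and the cumulative case was left open [13, 14]. Thiré [17, 18] states it as a conjecture for CTSs, and derives it from a further conjecture on the well-foundedness of derivations.

Confluence methods for typed conversion have recently been developed by Felicissimo and Winterhalter [5]. Carneiro et al. [3] prove the injectivity of type formers without normalisation, by domain theory. Coquand and Sterbac [4] adapt that technique to a cumulative hierarchy U₀, U₁, …, and use it to relate annotated and unannotated syntax. All their systems have a typed equality, and none has subtyping between products.

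**Contributions.** We settle the conjecture by following the plan of [4], which goes back to Streicher [16]. Definitional inversion is proved for an annotated theory only. A *coherence lemma* then shows that annotated terms with the same erasure are convertible, which gives a section of the erasure map. From [4] we also take the idea that makes the coherence lemma go through without unique types: the induction should produce a *join* of the two types. Joins need not exist in a CTS, so we use a formal version of them.

The new ingredient is the proof of definitional inversion. We annotate an application with its domain only, which is the part of a product that cumulativity cannot change. We then evaluate terms on a Krivine machine [9] that compares two domains before each substitution. The state of the machine is never typed as a whole, so subject reduction is not needed. Howe's method [7] shows that the typed equality preserves the result of the machine.

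The only result we use without proof is the confluence of orthogonal combinatory reduction systems [8]. The proofs have not been mechanised.

**Structure of this paper.** In §2 we define the annotated theory and prove definitional inversion. In §3 we give the two usual presentations and the forgetful maps. We prove the equivalence in §4, and extend it to sums and inductive families in §5.

## 2 The Annotated Theory and Definitional Inversion

### 2.1 An explicit presentation

**Definition 1 (Specification).** A CTS is specified by a set 𝒮 of sorts, a set 𝒜 ⊆ 𝒮² of axioms, a set ℛ ⊆ 𝒮³ of rules, and a preorder ≤ on 𝒮.

We fix an arbitrary specification. Annotated terms, taken up to renaming of bound variables, are

  t, A ::= x | s | Πx:A.B | λx:A.b | app(C, f, a).

We write b[a] for the substitution of a for the bound variable x. We extend ≤ to the least reflexive relation on terms such that B ≤ B′ implies Πx:A.B ≤ Πx:A.B′. This relation is transitive and stable under substitution.

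The judgements are Γ ⊢, Γ ⊢ t : T and Γ ⊢ t = u : T. We use three abbreviations.

- **Γ ⊢ A type** means that Γ ⊢ A : s for some sort s, or that Γ ⊢ and A is a sort.
- **Γ ⊢ A ≃ B** means that a finite chain of equations Γ ⊢ Aᵢ = Aᵢ₊₁ : sᵢ leads from A to B. The sorts may vary. The chain may be empty, so every raw term is related to itself. As a premise of a rule, it stands for the equations of the chain.
- **Γ ⊢ A ⊑ B** is defined in the same way, except that a link may also be a pair Aᵢ ≤ Aᵢ₊₁ with Γ ⊢ Aᵢ₊₁ type.

**Definition 2 (The theory T_Ann).** The structural rules are the following, where J is a term t or an equation t = u.

| Rule | Premises | Conclusion |
|---|---|---|
| (empty) | | ⋄ ⊢ |
| (ext) | Γ ⊢ A : s, x fresh | Γ, x:A ⊢ |
| (var) | Γ ⊢, (x:A) ∈ Γ | Γ ⊢ x : A |
| (sort) | Γ ⊢, (s, s′) ∈ 𝒜 | Γ ⊢ s : s′ |
| (conv) | Γ ⊢ J : A, Γ ⊢ A = B : s | Γ ⊢ J : B |
| (cum) | Γ ⊢ J : A, A ≤ B, Γ ⊢ B type | Γ ⊢ J : B |
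| (refl) | Γ ⊢ t : T | Γ ⊢ t = t : T |
| (sym) | Γ ⊢ t = u : T | Γ ⊢ u = t : T |
| (trans) | Γ ⊢ t = u : T, Γ ⊢ u = v : T | Γ ⊢ t = v : T |

Each rule for products has, besides the premises displayed, the *formation premises*

  Γ ⊢ A : s₁,  Γ, x:A ⊢ B : s₂,  (s₁, s₂, s₃) ∈ ℛ.

We leave Γ implicit.

| Rule | Further premises | Conclusion |
|---|---|---|
| (Π) | | Πx:A.B : s₃ |
| (λ) | x:A ⊢ b : B | λx:A.b : Πx:A.B |
| (app) | f : Πx:A.B, a : A, C : s, A ≃ C | app(C, f, a) : B[a] |
| (Π=) | A = A′ : s₁, x:A ⊢ B = B′ : s₂ | Πx:A.B = Πx:A′.B′ : s₃ |
| (λ=) | A = A′ : s₁, x:A ⊢ b = b′ : B | λx:A.b = λx:A′.b′ : Πx:A.B |
| (app=) | f = f′ : Πx:A.B, a = a′ : A, A ≃ C, A ≃ C′ | app(C, f, a) = app(C′, f′, a′) : B[a] |
| (β) | x:A ⊢ b : B, a : A | app(A, λx:A.b, a) = b[a] : B[a] |

An unmarked ⊢ always refers to T_Ann. Note that Γ ⊢ J : A and Γ ⊢ A ⊑ B imply Γ ⊢ J : B.

For substitutions, Δ ⊢ σ : Γ means that Δ ⊢, and that Δ ⊢ xσ : Aσ for every x:A in Γ. We write Δ ⊢ σ = σ′ : Γ if moreover Δ ⊢ xσ = xσ′ : Aσ for every x:A in Γ.

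**Lemma 3 (Basic properties).**

1. *(Weakening, substitution.) Let Γ ⊢ J : T. If Δ ⊢ and Δ contains Γ, then Δ ⊢ J : T. If Δ ⊢ σ : Γ, then Δ ⊢ Jσ : Tσ.*
2. *(Context change.) If Γ ⊢ A : s, Γ ⊢ A ⊑ A′ and Γ, x:A′ ⊢ J : T, then Γ, x:A ⊢ J : T.*
3. *(Functionality.) If Γ ⊢ t : T and Δ ⊢ σ = σ′ : Γ, then Δ ⊢ tσ = tσ′ : Tσ.*
4. *(Validity.) If Γ ⊢ t = u : T, then Γ ⊢ t : T and Γ ⊢ u : T. If Γ ⊢ t : T, then Γ ⊢ T type.*
5. *(Generation.) If Γ ⊢ t : T, then the rule for the head constructor of t derives Γ ⊢ t : T₀ for some T₀ with Γ ⊢ T₀ ⊑ T.*

*Proof.* An immediate induction shows that the context of a derivable judgement is well formed.

Point 1 is proved by two inductions on derivations, the formation premises allowing us to pass under binders. Point 2 is the instance of point 1 for the identity substitution. Both points then apply to ≃ and ⊑, link by link.

Point 3 is proved by induction on the typing derivation. Each rule for a term former is replaced by its congruence rule, and the side premises are substituted by σ. For (app), point 1 gives Aσ ≃ Cσ, and the induction hypothesis on C : s gives Cσ = Cσ′ : s.

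For point 4, we prove the claim on equations by induction. The structural rules and the left-hand sides are direct. In (app=), the annotations C and C′ have a sort, either because they are A or by the induction hypothesis on the last link of their chain. The right-hand sides are typed as follows.

- For (Π=), we move B′ : s₂ to the context Γ, x:A′ by point 2.
- For (λ=), point 2 gives λx:A′.b′ : Πx:A′.B, and this type equals Πx:A.B by (Π=).
- For (app=), the right-hand side has type B[a′], and B[a] = B[a′] : s₂ by point 3.
- For (β), we use point 1.

The claim on typing follows by inspecting the last rule and using point 1. Point 5 is obtained by collecting the final uses of (conv) and (cum). ∎

### 2.2 A guarded machine

We fix a context Γ. A *stack* π is a list of pairs (C, a), and a *state* is a pair ⟨t | π⟩. No typing is required.

**Definition 4 (Evaluation).** The transitions are

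  ⟨app(C, f, a) | π⟩ ↦ ⟨f | (C, a)·π⟩,

  ⟨λx:A.b | (C, a)·π⟩ ↦ ⟨b[a] | π⟩  provided that Γ ⊢ A ≃ C.

We call the side condition the *guard*. We write ⟨t | π⟩ ⇓ V if the run from ⟨t | π⟩ reaches ⟨V | ε⟩, where V is a product and ε is the empty stack. We write t ⇓ V when π is empty.

The machine is deterministic. It does not matter whether the guard is decidable.

Write u ↔ u′ if one of the two terms is app(A, λx:A.b, a), with the same A twice, and the other is b[a]. This relation is stable under substitution. The guard of such a redex holds trivially, so the machine contracts it in two steps. By determinism,

  (†)  if u ↔ u′, then ⟨u | π⟩ ⇓ V if and only if ⟨u′ | π⟩ ⇓ V.

To deal with equations inside a term, we form the closure of ↔ in the manner of Howe [7].

**Definition 5.** The relation Γ ⊢ t ⇝ u : T is generated by the following rules.

- **(H1)** Γ ⊢ t ⇝ t : T whenever (var) or (sort) derives Γ ⊢ t : T.
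- **(H2)** The rules (Π=), (λ=) and (app=), with ⇝ in place of = in the conclusion and in the premises about b, f and a. All other premises are unchanged. In particular, (Π=) keeps both of its equations.
- **(H3)** If Γ ⊢ t ⇝ u : T and Γ ⊢ T ⊑ T′, then Γ ⊢ t ⇝ u : T′.
- **(H4)** If Γ ⊢ t ⇝ u : T, Γ ⊢ u = u′ : T and u ↔ u′, then Γ ⊢ t ⇝ u′ : T.

We write Δ ⊢ σ ⇝ σ′ : Γ if Δ ⊢, and Δ ⊢ xσ ⇝ xσ′ : Aσ for every x:A in Γ.

**Lemma 6.**

1. *If Γ ⊢ t ⇝ u : T, then Γ ⊢ t = u : T.*
2. *If Γ ⊢ t : T, then Γ ⊢ t ⇝ t : T.*
3. *If Γ ⊢ t ⇝ u : T and Δ ⊢ σ ⇝ σ′ : Γ, then Δ ⊢ tσ ⇝ uσ′ : Tσ.*

*Proof.* Points 1 and 2, and weakening for ⇝, are direct inductions.

For point 3, note that Δ ⊢ σ = σ′ : Γ by point 1 and validity. Substitution and functionality then give:

  (∗)  if Γ ⊢ v = v′ : S, then vσ, vσ′, v′σ and v′σ′ are all equal in Δ at the type Sσ.

We argue by induction on t ⇝ u. Under a binder x:A we extend Δ by x:Aσ, and both substitutions by x ↦ x.

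The case (H1) is the hypothesis on σ and σ′, or is trivial for a sort. In (H2), the premises with ⇝ follow from the induction hypothesis, the formation premises from substitution by σ, and the equations from (∗). For an application we also have Aσ ≃ Cσ and Aσ ≃ C′σ ≃ C′σ′, the last link by functionality.

The case (H3) follows by substitution. In (H4), the induction hypothesis gives tσ ⇝ uσ′ : Tσ. We have uσ′ = u′σ′ : Tσ by (∗), and uσ′ ↔ u′σ′, so (H4) applies again. ∎

**Lemma 7 (Decomposition).** *If Γ ⊢ t = u : T, there is a finite sequence t₀, …, tₙ from t to u such that Γ ⊢ tᵢ ⇝ tᵢ₊₁ : T and Γ ⊢ tᵢ₊₁ ⇝ tᵢ : T for all i < n.*

*Proof.* By induction on the derivation. The rules (refl), (sym) and (trans) are immediate, and (conv) and (cum) follow from (H3).

*Rule (β).* Both sides are typed, so each is related to itself by Lemma 6(2). One use of (H4) relates it to the other.

*Rule (Π=).* One direction is (H2). The other is (H2) after symmetry and context change.

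*Rule (λ=).* By (H2), the sequence from b to b′ gives a sequence from λx:A.b to λx:A.b′. We add one last step to λx:A′.b′. Its forward direction is (H2), with b′ ⇝ b′. For its backward direction, context change gives B : s₂ and b′ : B in Γ, x:A′. So (H2) applies at the type Πx:A′.B, and (H3) brings us back to Πx:A.B.

*Rule (app=).* We follow the sequence from f to f′, then the sequence from a to a′, and finally replace C by C′. Each step is, in both directions, an instance of (H2) at a type B[aᵢ], where a = aᵢ : A by Lemma 6(1). Functionality and (H3) bring this type back to B[a]. ∎

For stacks of the same length, write π ⇝ π′ if corresponding entries (C, a) and (C′, a′) satisfy Γ ⊢ C ≃ C′ and Γ ⊢ a ⇝ a′ : C. The next lemma assumes no relation between the type T and the stacks. This is how we avoid the circularity described in the introduction.

**Lemma 8 (Simulation).** *Assume Γ ⊢ t ⇝ u : T, π ⇝ π′ and ⟨t | π⟩ ⇓ Πx:E.F. Then ⟨u | π′⟩ ⇓ Πx:E′.F′, where Γ ⊢ E ≃ E′ and Γ, x:E ⊢ F ≃ F′.*

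*Proof.* By induction on the length of the run from ⟨t | π⟩, with an inner induction on the derivation of t ⇝ u.

The case (H1) cannot occur, as the machine is stuck on a variable or a sort. The case (H3) is the inner hypothesis. The case (H4) is the inner hypothesis followed by (†). There remain the three instances of (H2).

*Product.* No transition applies, so π is empty and t is Πx:E.F. Then π′ is empty, u is a product, and the premises of the rule are the required equations.

*Application.* Here t is app(C, f, a) and u is app(C′, f′, a′), with f ⇝ f′, a ⇝ a′ : A and C ≃ A ≃ C′. By (H3) we have a ⇝ a′ : C, so (C, a)·π ⇝ (C′, a′)·π′. Both machines make one transition, and the outer hypothesis applies.

*Abstraction.* Here t is λx:A.b and u is λx:A′.b′, with A = A′ : s₁ and Γ, x:A ⊢ b ⇝ b′ : B. Since the run succeeds, π is (C, a)·π₀ and the guard A ≃ C holds. Hence π′ is (C′, a′)·π₀′, with C ≃ C′, a ⇝ a′ : C and π₀ ⇝ π₀′.

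The second guard holds, because A′ ≃ A ≃ C ≃ C′. The first guard and (H3) give a ⇝ a′ : A. By Lemma 6(3), we get Γ ⊢ b[a] ⇝ b′[a′] : B[a]. We conclude by the outer hypothesis, applied to ⟨b[a] | π₀⟩ and ⟨b′[a′] | π₀′⟩. ∎

### 2.3 Injectivity and no-confusion

**Theorem 9 (Definitional inversion).** *Assume Γ ⊢ Πx:A.B type and Γ ⊢ Πx:A.B ⊑ T. Then T ⇓ Πx:A′.B′, with Γ ⊢ A ≃ A′ and Γ, x:A ⊢ B ⊑ B′. In particular T is not a sort, and if T is a product then its components are A′ and B′.*

*Proof.* By generation, A has a sort. We argue by induction on the chain, the empty chain being trivial. Let the last link go from T₁ to T. By induction T₁ ⇓ Πx:A₁.B₁, with A ≃ A₁ and Γ, x:A ⊢ B ⊑ B₁.

If the link is an equation, we decompose it by Lemma 7 and apply Lemma 8 to each step, with empty stacks. The successive results have domains related by ≃. Their codomains are also related by ≃, and context change moves these equations to Γ, x:A.

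Otherwise T₁ ≤ T and T is a type, and we may assume that the two terms are distinct. As T₁ evaluates to a product, it is not a sort. So T₁ is a product, namely Πx:A₁.B₁, and T is Πx:A₁.B′ with B₁ ≤ B′. By generation B′ has a sort in Γ, x:A₁, and hence in Γ, x:A. Therefore Γ, x:A ⊢ B₁ ⊑ B′. ∎

## 3 The Usual Syntaxes

### 3.1 Implicit presentations

Unannotated terms have an application f a in place of app(C, f, a).

In both syntaxes, → is β-reduction at any position, ↠ is its reflexive and transitive closure, and ≡ is convertibility. On annotated terms the rule is app(C, λx:A.b, a) → b[a], with no condition on C, and reduction is allowed inside annotations. Both systems are left-linear and have no overlaps, so they are confluent [8].

In both syntaxes, *raw subtyping* ⪯ is the transitive closure of the union of ≡ and ≤. This is the usual subtyping relation of a CTS.

**Definition 10.** The theory **T_Eq**, written ⊢_E, has the rules of T_Ann, with the annotations of applications removed together with the premises that mention C or C′.

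The theory **T_Conv**, written ⊢_C, has no equality judgement. Its rules are (empty), (ext), (var), (sort), (Π), (λ), and the following two.

| Rule | Premises | Conclusion |
|---|---|---|
| (app) | Γ ⊢_C f : Πx:A.B, Γ ⊢_C a : A | Γ ⊢_C f a : B[a] |
| (sub) | Γ ⊢_C t : A, A ⪯ B, Γ ⊢_C B type | Γ ⊢_C t : B |

The rule (λ) is often stated with the premise Γ ⊢_C Πx:A.B : s. This is equivalent to the formation premises, by generation.

**Lemma 11.** *In both syntaxes, and for any preorder on sorts:*

1. *A ⪯ B if and only if A ↠ A₀ and B ↠ B₀ for some A₀ ≤ B₀.*
2. *Πx:A.B ⪯ Πx:A′.B′ if and only if A ≡ A′ and B ⪯ B′.*
3. *If B ⪯ B′ and a ≡ a′, then B[a] ⪯ B′[a′].*

*Proof.* Terms related by ≤ differ only in sorts that lie outside every redex. So a reduction of either term can be copied on the other, preserving ≤. By confluence and the transitivity of ≤, the right-hand side of point 1 is then a transitive relation. It contains ≡ and ≤ and is contained in ⪯, which proves point 1.

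The forward direction of point 2 follows, since a product reduces componentwise. The backward direction, and point 3, hold because ≡ and ≤ are preserved by Πx:A.− and by substitution. ∎

### 3.2 Forgetful maps

The *erasure* |·| sends app(C, f, a) to |f| |a| and commutes with the other constructors. It commutes with substitution. Moreover, reductions can be lifted: if |t| ↠ v, then t ↠ t′ for some t′ with |t′| = v.

**Lemma 12 (Correctness of the forgetful maps).**

1. *The erasure of a judgement derivable in T_Ann is derivable in T_Eq.*
2. *If Γ ⊢_E t : T, then Γ ⊢_C t : T. If Γ ⊢_E t = u : T, then Γ ⊢_C t : T, Γ ⊢_C u : T and t ≡ u.*
3. *In T_Ann, Γ ⊢ t = u : T implies t ≡ u, and Γ ⊢ A ⊑ B implies A ⪯ B.*

*Proof.* Points 1 and 3 are direct inductions.

For point 2, weakening and substitution hold in T_Conv as in Lemma 3. So does context change, along ⪯. We then argue by simultaneous induction on derivations in T_Eq, replacing (conv) and (cum) by (sub). The two sides of an equation are typed as in the proof of validity. Where that proof converts a type, we use (sub) with Πx:A′.B ≡ Πx:A.B or with B[a′] ≡ B[a]. ∎

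We thus have maps T_Ann → T_Eq → T_Conv. It remains to construct a section of their composite.

## 4 The Equivalence

### 4.1 Typing raw reductions

**Theorem 13 (Subject reduction).** *In T_Ann, if Γ ⊢ t : T and t ↠ t′, then Γ ⊢ t = t′ : T.*

*Proof.* By validity it suffices to treat one step. We use induction on the typing derivation, the rules (conv) and (cum) being immediate.

In (Π), (λ) and (app), every immediate subterm of the subject is typed by a premise. So a step inside a subterm follows from the induction hypothesis and the congruence rule.

There remains a redex app(C, λx:A.b, a), typed at B₁[a] from λx:A.b : Πx:A₁.B₁, a : A₁ and A₁ ≃ C. Generation provides a term B such that A and B satisfy the formation premises, Γ, x:A ⊢ b : B, and Πx:A.B ⊑ Πx:A₁.B₁.

By Theorem 9, A ≃ A₁ and Γ, x:A ⊢ B ⊑ B₁. Hence a : A and A ≃ C. The rules (app=) and (β) give

  app(C, λx:A.b, a) = app(A, λx:A.b, a) = b[a] : B[a].

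Finally, B[a] ⊑ B₁[a] by substitution. ∎

**Corollary 14.** *In T_Ann:*

1. *If Γ ⊢ t : T, Γ ⊢ u : T and t ≡ u, then Γ ⊢ t = u : T.*
2. *If A and B are types in Γ and A ⪯ B, then Γ ⊢ A ⊑ B.*

*Proof.* For point 1, apply Theorem 13 to a common reduct. For point 2, take A₀ ≤ B₀ as in Lemma 11(1). A sort does not reduce, and any other type is covered by Theorem 13. So A ≃ A₀, B₀ ≃ B, and B₀ is a type. ∎

### 4.2 Joins and coherence

The hypotheses of Corollary 14 concern annotated terms, whereas T_Conv only tells us about their erasures. So we must compare two typed terms with the same erasure. In [4], their types are given a common upper bound, which both terms reach by η-expansion. We have no η-rule, and the upper bound may be missing.

**Example 15.** Take three sorts with axioms s : s₁ and s : s₂, and the discrete order. The term s has the types s₁ and s₂, which have no common upper bound.

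What we retain of a join is that the two types agree once their final sorts are identified.

**Definition 16 (Formal joins).** Let ⋈ be the raw subtyping relation on annotated terms that is obtained from the preorder relating *all* pairs of sorts. We write Γ₀ ⋈ Γ₁ if the two contexts declare the same variables, with types related by ⋈.

The relation ⋈ is an equivalence relation. It contains ⪯, and it satisfies Lemma 11. In particular, two products related by ⋈ have *convertible* domains.

**Lemma 17 (Coherence).** *Assume Γ₀ ⊢ t₀ : T₀ and Γ₁ ⊢ t₁ : T₁, with Γ₀ ⋈ Γ₁ and |t₀| = |t₁|. Then t₀ ≡ t₁ and T₀ ⋈ T₁.*

*Proof.* By induction on t₀. The two terms have the same head constructor. By generation and Lemma 12(3), we may assume that both judgements are concluded by the rule for that constructor.

*Variables and sorts.* We use Γ₀ ⋈ Γ₁, or the fact that ⋈ relates any two sorts.

*Products.* The domains are convertible by induction, so the extended contexts are related by ⋈. The codomains are then convertible by induction. Both types are sorts.

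*Abstractions.* Let tᵢ be λx:Aᵢ.bᵢ, of type Πx:Aᵢ.Bᵢ. The induction hypothesis gives A₀ ≡ A₁, and then b₀ ≡ b₁ and B₀ ⋈ B₁. We conclude by Lemma 11(2).

*Applications.* Let tᵢ be app(Cᵢ, fᵢ, aᵢ), with fᵢ : Πx:Aᵢ.Bᵢ and Aᵢ ≃ Cᵢ. The induction hypothesis gives f₀ ≡ f₁, a₀ ≡ a₁ and Πx:A₀.B₀ ⋈ Πx:A₁.B₁. By Lemma 11(2), A₀ ≡ A₁ and B₀ ⋈ B₁. Hence C₀ ≡ A₀ ≡ A₁ ≡ C₁, and so t₀ ≡ t₁. Lemma 11(3) gives B₀[a₀] ⋈ B₁[a₁]. ∎

**Remark 18.** The lemma would be false if applications also carried a codomain. For sorts s ≤ s′, a variable f : Πx:A.s can be applied with the codomain s or, when Πx:A.s′ is well formed, with the codomain s′. If s and s′ are distinct, the two annotated terms are not β-convertible. This is why §2 had to prove inversion from domain annotations alone.

**Corollary 19 (Erasure reflects equality and subtyping).** *In T_Ann:*

1. *If Γ ⊢ t : T, Γ ⊢ u : T and |t| ≡ |u|, then Γ ⊢ t = u : T.*
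2. *If A and B are types in Γ and |A| ⪯ |B|, then Γ ⊢ A ⊑ B.*

*Proof.* For point 1, lift the reductions of |t| and |u| to a common reduct. We obtain t ↠ t′ and u ↠ u′ with |t′| = |u′|. These terms are typed by Theorem 13, so t′ ≡ u′ by Lemma 17. Corollary 14(1) concludes.

For point 2, we first prove a claim: if Γ₀ ⋈ Γ₁, each Eᵢ is a type in Γᵢ, and |E₀| ≤ |E₁|, then E₀ ⪯ E₁. We use induction on |E₀| ≤ |E₁|.

- If the erasures are sorts, they are E₀ and E₁ themselves.
- If the erasures are identical and are not sorts, then both Eᵢ have a sort, and Lemma 17 applies.
- Otherwise both Eᵢ are products, whose components have sorts by generation. The domains have the same erasure, so they are convertible by Lemma 17. The induction hypothesis applies to the codomains, and Lemma 11(2) concludes.

Now apply Lemma 11(1) to |A| ⪯ |B| and lift the reductions. We get A ↠ E₀ and B ↠ E₁ with |E₀| ≤ |E₁|, and the Eᵢ are types by Theorem 13. The claim gives A ⪯ B, and Corollary 14(2) concludes. ∎

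### 4.3 Lifting derivations

A *lift* of an unannotated expression is an annotated expression that erases to it.

**Theorem 20 (Section of erasure).** *Every well-formed context of T_Conv has a well-formed lift. If Γ ⊢_C t : T, then for every well-formed lift Γ′ of Γ there are lifts t′ and T′ with Γ′ ⊢ t′ : T′. Moreover, T′ can be taken to be any lift of T that is a type in Γ′.*

*Proof.* The last sentence follows from the previous one, by validity and Corollary 19(2). We may therefore use it in the induction hypothesis. We argue by simultaneous induction on derivations, noting that the only lift of a sort is itself.

The rules (empty), (ext), (var) and (sort) are direct. For (Π), we lift A in Γ′ to some A′, and then lift B in Γ′, x:A′ to some B′. For (λ) we do the same, and then lift b at the type B′.

For (app), the function lifts to f′ : Πx:A′.B′, since a lift of a product is a product. Validity and generation give the formation premises for A′ and B′. We lift the argument to a′ : A′, and obtain app(A′, f′, a′) : B′[a′].

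For (sub), we lift the first premise to t′ : A′. We lift B to a type B′, which is B itself if B is a sort. Then Γ′ ⊢ A′ ⊑ B′ by Corollary 19(2), and so t′ : B′. ∎

*Proof of the main theorem.* The implications from T_Eq to T_Conv are Lemma 12(2).

If Γ ⊢_C t : T, we lift this judgement by Theorem 20 and erase it by Lemma 12(1). This gives Γ ⊢_E t : T.

Assume moreover Γ ⊢_C u : T and t ≡ u. We lift t and u in the same context Γ′ and at the same type T′. Corollary 19(1) gives Γ′ ⊢ t′ = u′ : T′, which erases to Γ ⊢_E t = u : T. ∎

The properties of the annotated theory now pass to T_Eq.

**Corollary 21.** *In T_Eq:*

1. *If Γ ⊢_E t : T and t ↠ u, then Γ ⊢_E t = u : T.*
2. *On the types of a given context, ≃ coincides with ≡, and ⊑ coincides with ⪯.*

*Proof.* For point 1, lift the judgement and the reduction, apply Theorem 13, and erase. Point 2 follows from point 1 as in Corollary 14, and from Lemma 12(2). ∎

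**Remark 22.** We chose restrictive rules for T_Eq on purpose. Other presentations omit some formation premises, or have a separate judgement for typed subtyping. The main theorem holds for any of them that contains T_Eq and satisfies the easy implication, Lemma 12(2).

## 5 Extension to Sums and Inductive Families

We now add two constructions, which may be used together. For each one we give the new cases of the proofs above. The relations → and ≡ include the new reduction rules. These are left-linear and do not overlap, so confluence still holds [8]. No new annotation is needed.

### 5.1 Covariant dependent sums

Luo's Extended Calculus of Constructions [11] has sums that are covariant in both components. We add the terms Σx:A.B, pair_{x:A.B}(a, b), fst p and snd p, with a second set of triples of sorts for their formation premises. We extend ≤ by the clause

  Σx:A.B ≤ Σx:A′.B′  if A ≤ A′ and B ≤ B′.

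The typing rules give Σx:A.B : s₃, and pair_{x:A.B}(a, b) : Σx:A.B for a : A and b : B[a]. For p : Σx:A.B, they give fst p : A and snd p : B[fst p].

The typed theories have a congruence rule for each term former. Its premises are equations between the immediate subterms, stated at the types of the left-hand side. They also have, for a : A and b : B[a], the equations

  fst pair(a, b) = a : A,  snd pair(a, b) = b : B[a].

Read from left to right on raw terms, these are the new reduction rules. All the new inference rules carry the formation premises, except the rules for projections in T_Conv.

**Theorem 23.** *The main theorem holds with covariant sums.*

*Proof.* **Basic properties.** Lemmas 3 and 12 extend as for products. In the proof of validity, the types of second components are adjusted by substitution and functionality. Lemma 11 keeps its proof, which also shows that Σx:A.B ⪯ Σx:A′.B′ if and only if A ⪯ A′ and B ⪯ B′.

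**Evaluation.** We allow sums as results, and add the unguarded transitions

  ⟨fst p | π⟩ ↦ ⟨p | fst·π⟩,  ⟨pair(a, b) | fst·π⟩ ↦ ⟨a | π⟩,

and likewise for snd. We add the two contractions to ↔, and (†) still holds. We add the new congruence rules to (H2), with ⇝ in the premises about a, b and p, and with equations for A and B. A stack entry fst or snd is related only to itself.

Lemma 6 keeps its proof. In Lemma 7 we change one subterm at a time, and restore the types by functionality, context change and (H3).

In Lemma 8, a sum is treated like a product, and a projection pushes the same entry on both stacks. For a pair, both machines select the same component, and these components are related by a premise.

**Inversion.** If Σx:A.B is a type and Σx:A.B ⊑ T, then T ⇓ Σx:A′.B′ with A ⊑ A′ and Γ, x:A ⊢ B ⊑ B′. The proof is that of Theorem 9, since context change was stated for ⊑.

**Subject reduction.** Let pair_{x:A.B}(a, b) be projected at the type Σx:A′.B′. Generation and inversion give A ⊑ A′ and B[a] ⊑ B′[a]. So the first projection equals a at the type A′. The second projection equals b at the type B′[a], and B′[a] ≃ B′[fst pair(a, b)] by functionality.

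**Coherence and lifting.** In Lemma 17, sums and pairs follow from the induction hypothesis on their subterms. For projections, the hypothesis gives p₀ ≡ p₁ and Σx:A₀.B₀ ⋈ Σx:A₁.B₁. Hence A₀ ⋈ A₁ and B₀[fst p₀] ⋈ B₁[fst p₁].

The claim in Corollary 19 has a new case for sums. Their first components are related by ⪯ by induction. So the extended contexts are related by ⋈, and the induction hypothesis applies to the second components.

In Theorem 20, a sum is lifted like a product. For a pair we lift A, B, a and b in this order. For a projection we recover the formation premises as for (app). ∎

### 5.2 Inductive families and recursive definitions

A *symbol* c : (Ξ) R is declared with a context Ξ and a result type R. It forms terms c(σ), where the list of arguments σ is read as a substitution for Ξ. Its typing and congruence rules are

  Γ ⊢ σ : Ξ gives Γ ⊢ c(σ) : Rσ,

  Γ ⊢ σ = σ′ : Ξ gives Γ ⊢ c(σ) = c(σ′) : Rσ.

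Below, P, I, M and Y are telescopes with lists of variables p, i, m and y. We use the same letters, and q, a, j, for lists of terms.

**Definition 24 (Signature).** A signature is a finite list of declarations of the following four kinds. Each is required to be well typed in the theory given by the previous ones.

1. A *data type* D : (P, I) s, where P, I is a well-formed context.
2. A *constructor* k : (P, Y) D(p, j), where (p, j) is a typed substitution from the context P, Y to the context P, I.
3. An *eliminator* e : (P, M, I, z : D(p, i)) R, where R is a type in the displayed context.
4. A *clause* for an eliminator e and a constructor k of the same data type. It is a term r of type R[j, k(p, y)] in the context P, M, Y. There is at most one clause for each pair (e, k).

A clause gives the reduction rule

  e(p, m, i, k(q, a)) → r[p, m, a].

In the typed theories it gives instead, for Γ ⊢ (p, m, a) : (P, M, Y), the equation

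  (ι)  e(p, m, j[p, a], k(p, a)) = r[p, m, a],

at the corresponding instance of R.

The term r may mention e, and we require neither positivity nor termination. This covers natural numbers, identity types, W-types and general inductive families with their recursors, whenever the specification has the products needed to state them.

**Theorem 25.** *Let a signature be well typed in T_Conv. Then it is well typed in T_Eq, and the main theorem holds over it.*

*Proof.* Suppose first that the signature is the erasure of a signature that is well typed in T_Ann.

**Basic properties.** Weakening, substitution and functionality extend directly. If σ = σ′ : Ξ, functionality gives Aσ ≃ Aσ′ for every type A in the context Ξ. This proves validity for the new congruence rule. It also shows that equality of substitutions is symmetric and transitive. Validity for (ι) follows by substitution in the declarations. Lemma 12 extends in the same way, and Lemma 11 is unchanged.

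**Evaluation.** We allow the terms D(σ) as results, and add the transitions

  ⟨e(p, m, i, t) | π⟩ ↦ ⟨t | e(p, m)·π⟩,

  ⟨k(q, a) | e(p, m)·π⟩ ↦ ⟨r[p, m, a] | π⟩.

The second one requires a clause r for (e, k). Its guard is that q and p are identical, or that Γ ⊢ q = p : P.

We add the raw instances of (ι) to ↔, and (†) still holds. We add to (H2) the rule deriving c(σ) ⇝ c(σ′) : Rσ from σ ⇝ σ′ : Ξ. Two stack entries e(p, m) and e(p′, m′) are related if (p, m) ⇝ (p′, m′) : (P, M).

Lemma 6 keeps its proof. In Lemma 7 we change one argument at a time. Every intermediate list τ satisfies σ = τ : Ξ, so functionality and (H3) restore the types.

Lemma 8 gains the statement that a result D(σ) is matched by a result D(σ′) with σ = σ′ : (P, I). The case of a data type follows from Lemma 6(1). The case of an eliminator pushes related entries.

For a constructor, we have (q, a) ⇝ (q′, a′) : (P, Y), and the stacks begin with related entries e(p, m) and e(p′, m′). The first guard gives q = p : P. So q′ = q = p = p′ : P, which is the second guard. Moreover (q, a) = (p, a) : (P, Y), so functionality and (H3) give

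  (p, m, a) ⇝ (p′, m′, a′) : (P, M, Y).

Then r[p, m, a] ⇝ r[p′, m′, a′] by Lemma 6(2) and (3), and the outer induction hypothesis applies.

**Inversion.** If D(σ) is a type and D(σ) ⊑ D(σ′), then σ = σ′ : (P, I). Indeed, Lemmas 7 and 8 treat the equations of the chain. A link ≤ between distinct terms cannot occur, because its source would be a sort, a product or a sum, and none of these evaluates to a data type.

**Subject reduction.** Consider a typed redex e(p, m, i, k(q, a)). Generation gives (q, a) : (P, Y) and D(q, j[q, a]) ⊑ D(p, i). By inversion, (q, j[q, a]) = (p, i) : (P, I). In particular (q, a) = (p, a) : (P, Y). By functionality, we obtain

  (p, m, i, k(q, a)) = (p, m, j[p, a], k(p, a))

as arguments of e. The congruence rule and (ι) now show that the redex equals r[p, m, a], the type being adjusted by functionality.

**Coherence and lifting.** In Lemma 17, the arguments of a symbol are convertible by induction. Hence so are the two terms, and the two instances of R. In Theorem 20, we lift the arguments from left to right, each at the type prescribed by the annotated declaration. This proves the main theorem under our supposition.

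**Lifting the signature.** We construct the annotated signature by induction on its length, using Theorem 20 for the declarations already lifted.

For a data type, we lift the context P, I. For the other declarations, we reuse the lifts of the telescopes that have already been chosen. We then lift the new components (Y and j, or M and R, or r) from left to right, in the prescribed contexts and at the prescribed types. Theorem 20 allows both prescriptions.

The result is well typed in T_Ann, so its erasure is well typed in T_Eq. ∎

## 6 Conclusion and Future Work

Untyped conversion and judgemental equality define the same cumulative type system, for every specification. This remains true with covariant sums and with inductive families. Any interpretation that is sound for the typed presentation is therefore sound for the untyped one, and no normalisation theorem is needed to pass between them. For the discrete order on sorts, we obtain another proof of the theorem of Siles and Herbelin.

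Three questions are not addressed here. First, Lemma 17 uses the invariance of domains, so the proof does not cover contravariant subtyping of products. Second, we have not treated η, for which the equivalence is doubted even without cumulativity [3]. Third, the full calculus of [15] has anonymous fixed points, universe polymorphism and cumulative inductive types. The last of these also changes the conversion of constructors, and would require a different guard.

## References

1. R. Adams. Pure type systems with judgemental equality. *J. Funct. Program.* 16(2), 2006.
2. B. Barras. *Auto-validation d'un système de preuves avec familles inductives.* PhD thesis, Université Paris 7, 1999.
3. M. Carneiro, T. Coquand, A. Frabetti Mathieu, M. Lennon-Bertrand, P.-A. Melliès and S. Weirich. Definitional inversion, without normalisation. arXiv:2607.13662, 2026.
4. T. Coquand and R. Sterbac. From Tarski to Russell: bridging explicit and implicit presentations of type theory. arXiv:2611.37388, 2026.
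5. T. Felicissimo and T. Winterhalter. Confluence techniques for dependent type theory with typed conversion. Draft, 2026, as cited in [3].
6. H. Geuvers and B. Werner. On the Church–Rosser property for expressive type systems and its consequences for their metatheoretic study. *LICS*, 1994.
7. D. J. Howe. Proving congruence of bisimulation in functional programming languages. *Inform. and Comput.* 124(2), 1996.
8. J. W. Klop, V. van Oostrom and F. van Raamsdonk. Combinatory reduction systems: introduction and survey. *Theoret. Comput. Sci.* 121, 1993.
9. J.-L. Krivine. A call-by-name lambda-calculus machine. *Higher-Order Symb. Comput.* 20(3), 2007.
10. G. Lee and B. Werner. Proof-irrelevant model of CC with predicative induction and judgmental equality. *Log. Methods Comput. Sci.* 7(4), 2011.
11. Z. Luo. *Computation and Reasoning: A Type Theory for Computer Science.* Oxford University Press, 1994.
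12. A. Miquel and B. Werner. The not so simple proof-irrelevant model of CC. *TYPES 2002*.
13. V. Siles. *Investigation on the typing of equality in type systems.* PhD thesis, École Polytechnique, 2010.
14. V. Siles and H. Herbelin. Pure type system conversion is always typable. *J. Funct. Program.* 22(2), 2012.
15. M. Sozeau, Y. Forster, M. Lennon-Bertrand, J. B. Nielsen, N. Tabareau and T. Winterhalter. Correct and complete type checking and certified erasure for Coq, in Coq. *J. ACM* 72(1), 2025.
16. T. Streicher. *Semantics of Type Theory.* Birkhäuser, 1991.
17. F. Thiré. Cumulative types systems and levels. *LFMTP*, 2019.
18. F. Thiré. *Interoperability between proof systems using the logical framework Dedukti.* PhD thesis, Université Paris-Saclay, 2020.
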